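\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\car}{\curvearrowright}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Geo}{Geo}

\title{Hyperfiniteness for actions on trees with polycyclic stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a countable group acting on a countable tree induces a Borel hyperfinite equivalence relation on the boundary whenever the stabilizers of long segments act through virtually polycyclic groups. This covers all splittings over virtually polycyclic subgroups, and in particular all Baumslag--Solitar groups. Under a weaker coamenability condition we prove Borel amenability. We also show that the free part of the Bernoulli shift of a non-amenable group never Borel reduces to a boundary action on a tree, answering a question of Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas.
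\end{abstract}

\maketitle

\section{Introduction}

Boundary actions in geometric group theory are often amenable, so their orbit equivalence relations are hyperfinite off a null set for any given measure. Whether the null set can always be dispensed with is a central open problem in descriptive set theory. It contains Weiss's question, which asks whether every Borel action of a countable amenable group is hyperfinite (see \cite{CJMST23}).

We recall the earlier work on boundaries. Borel hyperfiniteness was obtained for free groups in \cite{DJK94}, for cubulated hyperbolic groups in \cite{HSS20}, for hyperbolic groups in \cite{MS20} (and through Borel asymptotic dimension in \cite{NV25}), and for acylindrically hyperbolic groups in \cite{Oya24}. Closest to this paper is the theorem of Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite[Theorem A]{KEOSS24}. It gives hyperfiniteness for an action on a tree in which each geodesic ray has the same stabilizer as one of its initial segments. Oyakawa \cite{Oya26} extended this to products of uniformly locally finite trees under the same condition on stabilizers, using \cite{SWY26}. Karpinski and Miraftab \cite{KM26} proved combination theorems which take hyperfiniteness on the boundary of a tree as a hypothesis.

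Our main result lets the stabilizers decrease forever along a ray.

\begin{mthm}\label{A}
Let a countable group $G$ act on a countable tree $T$. Suppose that each geodesic ray $x$ has an initial segment $\sigma$ such that $\Stab(x)$ contains a normal subgroup of $\Stab(\sigma)$ with virtually polycyclic quotient. Then the action of $G$ on $\partial T$ is Borel hyperfinite.
\end{mthm}

The case of trivial quotients is \cite[Theorem A]{KEOSS24}. As there, $T$ may have vertices of infinite degree. Taking $\sigma$ to be an edge gives the following.

\begin{cor}
The fundamental group of a countable graph of countable groups with virtually polycyclic edge groups induces a Borel hyperfinite equivalence relation on the boundary of its Bass--Serre tree.
\end{cor}

In \cite{KEOSS24} the action on rays is smooth, and one passes to tail equivalence on the quotient. Here the action on rays need not be smooth, and we have to extend it by the shift. The main tool is Theorem \ref{ext}, which shows that Borel asymptotic dimension stays finite when an aperiodic bounded-to-one Lipschitz map is added to a graph with polynomial control. To make the shift Lipschitz, we select in each orbit of rays a block of least Hirsch length. The union theorem of \cite{CJMST23} then applies. The method also handles locally finite trees whose vertex stabilizers have orbits of polynomial growth (Theorem \ref{locfin}).

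The second result has the hypothesis of \cite[Theorem B]{KEOSS24}, and strengthens the conclusion from Borel $2$-amenability to Borel amenability.

\begin{mthm}\label{B}
Let a countable group $G$ act on a countable tree $T$. Suppose that each geodesic ray $x$ has an initial segment $\sigma$ with $\Stab(x)$ uniformly coamenable (Definition \ref{uca}) in $\Stab(\sigma)$. Then the orbit equivalence relation of $G$ on $\partial T$ is Borel amenable.
\end{mthm}

Hjorth \cite{Hjo05} showed that the free part of the shift $F_2\car 2^{F_2}$ does not Borel reduce to the boundary action on a tree with a fixed vertex. The question at the end of \cite{KEOSS24} asks whether this persists without a fixed vertex. It does.

\begin{mthm}\label{C}
Let a countable group $G$ act on a countable tree $T$, and let $\Gamma$ be a countable non-amenable group. Then the free part of the shift $\Gamma\car 2^\Gamma$ does not Borel reduce to the action of $G$ on $\partial T$.
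\end{mthm}

We have not been able to replace ``virtually polycyclic'' by ``amenable'' in Theorem \ref{A}. Section \ref{limits} describes instances of Weiss's question that this would settle.

\section{Preliminaries}

\subsection{Equivalence relations}
A \textbf{CBER} is a Borel equivalence relation with countable classes on a standard Borel space. We write $E_G^X$ for the orbit equivalence relation of $G\car X$. A CBER is \textbf{Borel hyperfinite} if it is an increasing union of CBERs with finite classes. This property passes down Borel reductions, and it can be checked on any Borel set meeting every class \cite[Proposition 1.3]{JKL02}. It is unaffected by deleting countably many classes.

A CBER $E$ is \textbf{Borel amenable} if there are probability measures $q_n^x$ on $[x]_E$, Borel in $x$, with $\|q_n^x-q_n^y\|_1\to0$ for all $(x,y)\in E$.

\subsection{Trees}
A \textbf{geodesic} in a tree $T$ is a finite injective path, and a \textbf{geodesic ray} is an infinite one. Their stabilizers are taken pointwise. Let $\Geo(T)$ be the standard Borel space of geodesic rays. The \textbf{shift} $S$ deletes the first vertex of a ray. It commutes with $G$, and the quotient of $\Geo(T)$ by $S$ is the \textbf{boundary} $\partial T$. Define a CBER $E_t$ on $\Geo(T)$ by
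\[
x\mathrel{E_t}y\iff \exists k,l\in\N\ \ S^kx\in GS^ly.
\]
Sending a boundary point to its ray from a base vertex reduces $E_G^{\partial T}$ to $E_t$.

\subsection{Asymptotic dimension}
Let $\cH$ be a Borel graph of bounded degree on $X$. Let $\rho$ be its path metric, which is infinite between components, and let $B(x,r)$ be the closed ball. The \textbf{$r$-components} of $U\subseteq X$ are the classes of the equivalence relation on $U$ generated by the pairs at distance at most $r$.

The graph has \textbf{finite Borel asymptotic dimension} if there is $d$ such that for every $r\ge2$, there is a partition of $X$ into $d$ Borel sets whose $r$-components have uniformly bounded diameter. One may equivalently ask for uniformly bounded cardinality, so the property passes to Borel subgraphs. If the diameters can be bounded by $r^a$, with $a\ge1$ independent of $r$, then $\cH$ has \textbf{finite Borel power dimension} (cf.\ \cite{BY25}).

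\begin{thm}[{\cite[Theorem 1.10]{CJMST23}}]\label{union}
Let $\cG_0\subseteq\cG_1\subseteq\cdots$ be Borel graphs on $X$, each of bounded degree and finite Borel asymptotic dimension. Then the connectedness relation of $\bigcup_n\cG_n$ is Borel hyperfinite.
\end{thm}

\subsection{Polycyclic groups}
Virtually polycyclic groups are finitely presented, and the class is closed under subgroups and quotients. The Hirsch length of a subgroup is at most that of the group, with equality exactly when the index is finite (see \cite{Seg83}). By finite presentability, a finitely generated group has only countably many normal subgroups with virtually polycyclic quotient.

\begin{lem}\label{poly}
The Schreier graph of a free Borel action $Q\car X$ of a virtually polycyclic group, for any finite generating set, has finite Borel power dimension.
\end{lem}

\begin{proof}
The graph has finite Borel asymptotic dimension by \cite[Theorem 1.3]{CJMST23}. By \cite{HP13}, $Q$ has finite Assouad--Nagata dimension. That is, there are $e$ and $c$ such that for each $r\ge2$, $Q$ has a partition $V_1,\dots,V_e$ whose $r$-components have diameter at most $cr$ in the right-invariant word metric.

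Given $r$, take also a Borel partition $U_1,\dots,U_d$ of $X$ with finite $r$-components. Let $b(x)$ be the least point of the $r$-component of $x$ in a fixed Borel linear order, and write $x=q(x)b(x)$ with $q(x)\in Q$. Consider the $de$ sets $\{x\in U_i:q(x)\in V_j\}$. On an $r$-component of such a set $b$ is constant, so $q$ embeds it isometrically in an $r$-component of $V_j$.
\end{proof}

\section{Extensions by a Lipschitz map}

\begin{thm}\label{ext}
Let $\cH$ be a Borel graph on $X$ of bounded degree and finite Borel power dimension, with path metric $\rho$. Let $D\subseteq X$ be a Borel union of components, and let $\tau:D\to X$ be a bounded-to-one Borel map such that:
\begin{enumerate}
\item for some $\lambda\ge2$, we have $\rho(\tau x,\tau y)\le\lambda\rho(x,y)$ for all $x,y\in D$;
\item $\rho(x,\tau^jx)=\infty$ whenever $j\ge1$ and $\tau^jx$ is defined.
\end{enumerate}
Then the graph $\cG$ obtained from $\cH$ by adding the edges $\{x,\tau x\}$ has finite Borel asymptotic dimension.
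\end{thm}

The case where $\cH$ has no edges is in \cite{CJMST23}, which also treats free actions of certain group extensions. We will construct a set that every forward orbit enters often and deeply, but in which it spends little time. Hitting sets are related to the dimension of a single function in \cite{GH24}. Using finite dimension to keep markers sparse is an idea from topological dynamics; see \cite{Sza15}.

We may assume that $D=X$. Otherwise, adjoin a sequence of disjoint copies of the graph on $X\setminus D$. Let $\tau$ carry $X\setminus D$ to the first copy, and each copy to the next. The hypotheses persist, and the old $\cG$ is a subgraph of the new one.

Let $d$ and $a$ witness finite Borel power dimension. For each $R\ge2$ there is a Borel map $\pi_R:X\to X$ with
\[
\rho(x,\pi_Rx)\le(2R)^a\quad\text{and}\quad|\pi_R(B(x,R))|\le d\qquad\text{for all }x.
\]
Indeed, take the partition at scale $2R$ and send each point to the least point of its $2R$-component. A ball of radius $R$ meets at most one such component in each part.

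For the next three lemmas, fix an integer $n\ge1$, and put $L=3n$ and $\Lambda=\lambda^L$. Thus $\tau^j$ is $\Lambda$-Lipschitz for $j\le L$. Choose $b\ge2$ so that
\begin{equation}\label{b}
R^b\ge4\Lambda(4\Lambda R)^a\qquad\text{for all }R\ge2.
\end{equation}
Implied constants may depend on all of these data, but not on $R$.

Call $V\subseteq X$ \textbf{$R$-separated} if there are no $x\in X$ and $1\le j\le L$ with both $x$ and $\tau^jx$ within distance $R$ of $V$. Let $K(R)$ be the least number of parts in a partition of $X$ into $R$-separated Borel sets. We bound it by adapting Linial's color reduction \cite{Lin92}.

\begin{lem}\label{colors}
We have $K(R)=O(\log\log\log R)$ as $R\to\infty$.
\end{lem}

\begin{proof}
Join $y$ to $z$ if $y\in B(x,R)$ and $z\in B(\tau^jx,R)$ for some $x$ and some $1\le j\le L$. This Borel graph has no loops by hypothesis (2), and its degree is at most $e^{O(R)}$. A Borel graph of degree at most $\Delta$ has a Borel $(\Delta+1)$-coloring \cite[Proposition 4.6]{KST99}, so $K(R)\le e^{O(R)}$. It suffices to prove that
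\begin{equation}\label{rec}
K(R)=O\bigl(\log(2K(R^b))\bigr).
\end{equation}
Four applications of this give in turn the bounds $O(R^b)$, $O(\log R)$, $O(\log\log R)$ and $O(\log\log\log R)$.

Put $K=K(R^b)$ and $t=dL$. For some $N=O(\log(2K))$ there are sets $P_1,\dots,P_K\subseteq\{1,\dots,N\}$, none of which is covered by $t$ or fewer of the others. Indeed, independent uniformly random subsets fail with probability at most $(2K)^{t+1}(1-2^{-t-1})^N$.

Let $c:X\to\{1,\dots,K\}$ be Borel with $R^b$-separated fibers. Put $R'=2\Lambda R$ and $c'=c\circ\pi_{R'}$. The set
\[
F(y)=\bigcup_{j=1}^Lc'(B(\tau^jy,R'))
\]
has at most $t$ elements. It omits $c'(y)$, because $R'+(2R')^a\le R^b$. So we may define
\[
c''(y)=\min\Bigl(P_{c'(y)}\setminus\bigcup_{i\in F(y)}P_i\Bigr).
\]
Suppose that $y\in B(x,R)$ and $z\in B(\tau^jx,R)$ with $1\le j\le L$. Then $\rho(z,\tau^jy)\le R'$, so $c'(z)\in F(y)$, and hence $c''(z)\ne c''(y)$. Thus $c''$ has $R$-separated fibers, which proves \eqref{rec}.
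\end{proof}

Let $M\subseteq X$. A point $x$ is \textbf{$R$-deep} in $M$ if $B(x,R)\subseteq M$. We call $M$ \textbf{$R$-hitting} if for each $x$, some $\tau^jx$ with $0\le j<n$ is $R$-deep in $M$. We call $M$ \textbf{sparse at $x$} if $\tau^jx\in M$ for at most $6d$ values $0\le j<L$. Put $\theta=\tau^{L-1}$.

\begin{lem}\label{thin}
Let $R\ge2$, let $M$ be an $R^b$-hitting Borel set, and let $V$ be a $\Lambda R$-separated Borel set. Then there is an $R$-hitting Borel set $M'\subseteq\theta^{-1}M$ which is sparse at every point of $\theta^{-1}V$.
\end{lem}

\begin{proof}
Put $\pi=\pi_{\Lambda R}$. By \eqref{b},
\begin{equation}\label{move}
\Lambda R+\rho(\tau^\ell y,\tau^\ell\pi y)\le R^b/2\qquad(y\in X,\ 0\le\ell<L).
\end{equation}
Call $\ell\in[0,L)$ a \emph{deep time} for $y$ if $\tau^\ell y$ is $R^b/2$-deep in $M$. Let $J(y)$ consist of the first and last deep times in each of $[0,n)$, $[n,2n)$ and $[2n,3n)$. An interval of $n$ consecutive integers meets each of these three intervals in an initial or final segment. So if it contains a deep time for $y$, then it meets $J(y)$. Put
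\[
J^*(y)=\bigcup_{z\in B(y,\Lambda R)}J(\pi z),
\]
so that $|J^*(y)|\le6d$. Let $M'$ be the set of $u\in\theta^{-1}M$ such that
\begin{equation}\label{rule}
\tau^{L-1-\ell}u\in V\implies\ell\in J^*(\tau^{L-1-\ell}u)\qquad\text{for all }0\le\ell<L.
\end{equation}
If $\theta x\in V$ and $\tau^\ell x\in M'$ with $0\le\ell<L$, then $\ell\in J^*(\theta x)$. Hence $M'$ is sparse on $\theta^{-1}V$.

To see that $M'$ is $R$-hitting, fix $x$ and write $x_i=\tau^ix$. Choose $0\le j<n$ with $\theta x_j$ being $R^b$-deep in $M$. Then $B(x_j,R)\subseteq\theta^{-1}M$. We are done unless some point of this ball violates \eqref{rule} for some $\ell$. In that case $y=\tau^{L-1-\ell}x_j$ is within $\Lambda R$ of $V$.

Since $\tau^\ell y=\theta x_j$, it follows from \eqref{move} that $\ell$ is a deep time for $\pi y$. So $J(\pi y)$ meets $[\ell-j,\ell-j+n)$, say in $\ell'=\ell-j+j'$ with $0\le j'<n$. Note that $\tau^{L-1-\ell'}x_{j'}=y$.

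We claim that every $u\in B(x_{j'},R)$ lies in $M'$. The point $\theta u$ is within $\Lambda R$ of $\tau^{\ell'}y$, hence within $R^b/2$ of $\tau^{\ell'}\pi y$. Therefore $\theta u\in M$. Now suppose that $\tau^{L-1-\ell''}u\in V$ with $0\le\ell''<L$. Then $\tau^{L-1-\ell''}x_{j'}$ and $\tau^{L-1-\ell'}x_{j'}=y$ are both within $\Lambda R$ of $V$, so $\ell''=\ell'$ by separation. As $y\in B(\tau^{L-1-\ell'}u,\Lambda R)$, we get $\ell'\in J(\pi y)\subseteq J^*(\tau^{L-1-\ell'}u)$. This verifies \eqref{rule}.
\end{proof}

\begin{lem}\label{marker}
For each $R\ge2$ there is an $R$-hitting Borel set which is sparse at every point.
\end{lem}

\begin{proof}
By Lemma \ref{colors}, $K(R^{b^k})=O(\log k)$ for fixed $R$. Choose $k$ with $K(R^{b^k})\le k$, and put $R_i=R^{b^{k-i}}$. Cover $X$ by $R_0$-separated Borel sets $V_0,\dots,V_{k-1}$. Since $\theta$ is $\Lambda$-Lipschitz and $R_0\ge\Lambda^{i+1}R_{i+1}$, the set $\theta^{-i}V_i$ is $\Lambda R_{i+1}$-separated.

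Starting from $M_0=X$, Lemma \ref{thin} gives $R_{i+1}$-hitting Borel sets $M_{i+1}\subseteq\theta^{-1}M_i$ which are sparse on $\theta^{-i-1}V_i$. The set $M_k$ is $R$-hitting. For each $i<k$ it is contained in $\theta^{-(k-i-1)}M_{i+1}$, so it is sparse on $\theta^{-k}V_i$. These sets cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Put $\delta=1/(6d+2)$. Given an integer $r\ge2$, choose $n>2r/\delta$, put $s=r\lambda^{r+3n}$, and choose $R>2s/\delta$. Let $M$ be given by Lemma \ref{marker} for $n$ and $R$. Define $p_x:\Z\to[0,1]$ by
\[
p_x(j)=\min\Bigl(1,\frac jn,\frac{3n-j}n\Bigr)\cdot\min\Bigl(1,\frac{\rho(\tau^jx,X\setminus M)}R\Bigr)
\]
for $0\le j\le3n$, and $p_x(j)=0$ otherwise. Since $M$ is $R$-hitting, $p_x$ takes the value $1$ on $[n,2n)$. Since $M$ is sparse, $p_x$ has at most $6d$ non-zero values.

Let $i(x)$ be the least $i\in\{0,\dots,6d\}$ such that $p_x$ has no value in $(i\delta,(i+1)\delta]$. Let $h(x)$ be the least $j$ with $p_x(j)>(i(x)+1)\delta$. Then $r<h(x)<3n$, and $f(x)=\tau^{h(x)}x$ defines a bounded-to-one Borel map.

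Suppose that $x$ and $y$ have $\cG$-distance at most $r$. By induction along a path, there are $0\le k,l\le r$ with $\rho(\tau^kx,\tau^ly)\le r\lambda^r$. Hence $\rho(\tau^{k+t}x,\tau^{l+t}y)\le s$ for $0\le t<3n$. It follows that
\[
|p_x(k+t)-p_y(l+t)|\le r/n+s/R<\delta\qquad\text{for all }t\in\Z,
\]
where for $t<0$ we use that both terms lie in $[0,r/n]$. If moreover $i(x)=i(y)=i$, then one of the two terms exceeds $(i+1)\delta$ exactly when the other does. So $h(x)-k=h(y)-l\in[0,3n)$, and therefore $\rho(f(x),f(y))\le s$.

Take a Borel partition $U_1,\dots,U_d$ whose $s$-components for $\cH$ have bounded cardinality. Consider the $d(6d+1)$ sets $\{x:i(x)=i,\ f(x)\in U_m\}$. Each of their $r$-components for $\cG$ is mapped by $f$ into one $s$-component of $U_m$, so these also have bounded cardinality. The number of sets is independent of $r$.
\end{proof}

\section{Borel hyperfinite boundary actions}

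Fix an action of a countable group $G$ on a countable tree $T$. A ray $x$ with $S^jx=gx$ and $j\ge1$ is determined by $g$ and its first $j$ vertices, so there are only countably many such rays. Let $Y\subseteq\Geo(T)$ be the complement of their $E_t$-classes. To prove that $E_G^{\partial T}$ is Borel hyperfinite, it is enough to treat $E_t$ on $Y$.

A \textbf{block} is a non-empty subset $C$ of a $G$-orbit in $Y$, consisting of rays with a common first vertex, such that each translate $gC$ is equal to or disjoint from $C$. The translates of $C$ partition the orbit. The elements of $G$ preserving $C$ induce a transitive group of permutations of $C$, which we denote by $Q_C$.

\begin{prop}\label{blocks}
Let $X\subseteq Y$ be a Borel set meeting each $G$-orbit in a block. For such a block $C$, let $C^+$ be the block of $X$ in the orbit containing $SC$. Suppose that:
\begin{enumerate}
\item for each $C$, finitely many translates of $C^+$ cover $SC$;
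\item $X$ has a Borel partition $(X_i)_{i\in\N}$ into unions of these blocks, and there are finite sets $\Sigma_i\subseteq G$, such that $\Sigma_i$ preserves each $C\subseteq X_i$ and generates $Q_C$, and the Schreier graph of $\Sigma_i$ on $X_i$ has finite Borel power dimension.
\end{enumerate}
Then $E_G^{\partial T}$ is Borel hyperfinite.
\end{prop}

\begin{proof}
Let $\cH$ be the union of the Schreier graphs, so that its components are the blocks of $X$. Enumerate $G$ and the vertices of $T$. For $x\in X$, let $g(x)$ be the first element of $G$ with $g(x)Sx\in X$, and put $\tau x=g(x)Sx$.

On a block $C\subseteq X_i$, the element $g(x)$ depends only on which translate of $C^+$ contains $Sx$. So it takes finitely many values. For $s\in\Sigma_i$ we have
\[
\tau(sx)=\bigl(g(sx)\,s\,g(x)^{-1}\bigr)\tau x.
\]
The element in parentheses moves a point of $C^+$ into $C^+$. It therefore preserves $C^+$, and acts on it as a word in the chosen generators of $Q_{C^+}$. Only finitely many such elements occur for $x\in C$, so $\tau$ is Lipschitz on $C$.

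Put $Z_n=X_0\cup\dots\cup X_n$. Let $D_n$ be the union of the blocks $C$ such that $C\cup C^+\subseteq Z_n$, the map $\tau$ is $n$-Lipschitz on $C$, and the first vertex of $C$ and all values of $g$ on $C$ are among the first $n$ in their enumerations. The sets $D_n$ are Borel and increase to $X$. A ray $x$ is determined by $\tau x$, $g(x)$ and its first vertex, so $\tau$ is at most $n^2$-to-one on $D_n$. For $j\ge1$ we have $\tau^jx\in GS^jx$, so $\tau^jx\notin Gx$ by the definition of $Y$.

Let $\cG_n$ consist of the edges of $\cH$ in $Z_n$ and the edges $\{x,\tau x\}$ for $x\in D_n$. By Theorem \ref{ext}, it has finite Borel asymptotic dimension. The graphs $\cG_n$ increase. Their union generates $E_t$ on $X$, since $S^kx\in GS^ly$ implies that $\tau^kx$ and $\tau^ly$ lie in the same block. As $X$ meets every $E_t$-class in $Y$, Theorem \ref{union} finishes the proof.
\end{proof}

Call a block $C$ \textbf{polycyclic} if $Q_C$ is virtually polycyclic and acts freely on $C$. Call a Borel set $A\subseteq Y$ \textbf{good} if $A\cap Gx$ is a polycyclic block for every $x\in A$.

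\begin{lem}\label{cover}
Under the hypothesis of Theorem \ref{A}, countably many good sets cover $Y$.
\end{lem}

\begin{proof}
Consider triples $(\sigma,\Gamma,H)$, where $\sigma$ is a geodesic, $\Gamma\le\Stab(\sigma)$ is finitely generated, and $H\le\Gamma$ contains some $N\trianglelefteq\Gamma$ with $\Gamma/N$ virtually polycyclic. There are countably many triples, since there are countably many choices of $N$ and each $H/N$ is finitely generated.

Given a triple, let $A$ be the Borel set of $x\in Y$ such that $x$ extends $\sigma$, $\Gamma\cap\Stab(x)=H$, and each element of $\Stab(\sigma)$ acts on the orbit $\Stab(\sigma)x$ as some element of $\Gamma$ does. By hypothesis, every ray $x$ has an initial segment $\sigma$ for which $\Stab(\sigma)$ acts on this orbit through a virtually polycyclic, hence finitely generated, group. So the sets $A$ cover $Y$.

For $x\in A$ we have $A\cap Gx\subseteq\Stab(\sigma)x=\Gamma x$, and hence $C=A\cap Gx$ equals $N_\Gamma(H)x$. If $g\in G$ moves a point of $C$ into $C$, then $g\in\Stab(\sigma)$. So $g$ acts on $\Gamma x$ as an element of $\Gamma$, and that element normalizes $H$. Thus $C$ is a block, and $Q_C\cong N_\Gamma(H)/H$ acts freely on it. This group is a subquotient of $\Gamma/N$.
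\end{proof}

\begin{lem}\label{refine}
If $A$ and $A'$ are good and $g\in G$, then $gA$ and $A''=A\cap S^{-1}A'$ are good. For $x\in A''$, the group $Q_{A''\cap Gx}$ is isomorphic to the setwise stabilizer of $A''\cap Gx$ in $Q_{A\cap Gx}$.
\end{lem}

\begin{proof}
The claim about $gA$ is clear. Let $x\in A''$, and put $C=A\cap Gx$, $C'=A'\cap GSx$ and $C''=A''\cap Gx=C\cap S^{-1}C'$. An element moving a point of $C''$ into $C''$ preserves both $C$ and $C'$, and so preserves $C''$. Hence $C''$ is a block, and $Q_{C''}$ is the image of its stabilizer in $Q_C$. That stabilizer acts freely on $C''$, and in particular faithfully.
\end{proof}

With these lemmas we can establish the main result.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal A$ be a countable family of good sets which covers $Y$ and is closed under the operations of Lemma \ref{refine}. Enumerate $\mathcal A$ and the finite subsets of $G$.

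For a polycyclic block $C$, let $\Sigma$ be the first finite subset of $G$ which preserves $C$ and generates $Q_C$. Let $N=\langle\Sigma\rangle\cap\Stab(x)$ for any $x\in C$. Then $Q_C\cong\langle\Sigma\rangle/N$. Call $(\Sigma,N)$ the \emph{type} of $C$. There are countably many types, and for $A\in\mathcal A$ the type of $A\cap Gx$ is a Borel function of $x\in GA$. Hence so is the Hirsch length of $Q_{A\cap Gx}$.

For each orbit $Gx$, consider the sets $A\in\mathcal A$ which meet it, take the first one minimizing this Hirsch length, and select the block $A\cap Gx$. The union $X$ of the selected blocks is Borel. We check the conditions of Proposition \ref{blocks}.

For (2), partition $X$ by type. On the part of type $(\Sigma,N)$ the group $\langle\Sigma\rangle/N$ acts freely, so Lemma \ref{poly} applies.

For (1), let $x\in C$, and write $C=A\cap Gx$ and $C^+=A'\cap GSx$ with $A,A'\in\mathcal A$. Choose $g$ with $Sx\in gC^+$. The block $C''=C\cap S^{-1}(gC^+)$ is the intersection of $Gx$ with $A\cap S^{-1}(gA')\in\mathcal A$. By minimality and Lemma \ref{refine}, its stabilizer in $Q_C$ has full Hirsch length, and hence finite index. So finitely many translates of $C''$ cover $C$. Applying $S$, we see that finitely many translates of $C^+$ cover $SC$.
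\end{proof}

For locally finite trees we also get a criterion that does not involve polycyclic groups.

\begin{thm}\label{locfin}
Suppose that $T$ is locally finite, and that each vertex stabilizer is finitely generated, with a Schreier graph on $\partial T$ of finite Borel power dimension. Then $E_G^{\partial T}$ is Borel hyperfinite.
\end{thm}

\begin{proof}
Choose a vertex in each $G$-orbit, and let $X$ be the set of rays in $Y$ starting at a chosen vertex. The blocks of $X$ are the orbits of the corresponding vertex stabilizers, so condition (2) of Proposition \ref{blocks} holds. A translate of $C^+$ is determined by its first vertex, so (1) follows from local finiteness.
\end{proof}

The dimension hypothesis holds whenever the balls in each Schreier graph satisfy a uniform polynomial bound, by \cite[Section 1.5]{BY25}.

\begin{eg}
Let $BS(2,3)=\langle a,t\mid ta^2t^{-1}=a^3\rangle$ act on its Bass--Serre tree, and let $v$ be the vertex fixed by $a$. The geodesic $(v,tv,\dots,t^jv)$ has stabilizer $\langle a^{3^j}\rangle$, while the ray $(t^jv)_{j\in\N}$ has trivial stabilizer. So \cite[Theorem A]{KEOSS24} does not apply. Theorem \ref{A} does, since the edge stabilizers are cyclic.
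\end{eg}

\section{Borel amenable boundary actions}

For a probability measure $p$ on a group and a point $y$ on which the group acts, $py$ denotes the image of $p$ under $g\mapsto gy$.

\begin{defn}[\cite{KEOSS24}]\label{uca}
A subgroup $H\le\Gamma$ is \textbf{uniformly coamenable} if for each finite $F\subseteq\Gamma$ and $\varepsilon>0$, some probability measure $p$ on $\Gamma$ satisfies $\|py-psy\|_1<\varepsilon$ for all $s\in F$ and $y\in\Gamma/H$.
\end{defn}

By approximation, $p$ may be taken from the countable set of finitely supported rational measures. The double limit in \cite{KEOSS24} can be avoided by letting the quality of $p$ improve along the ray.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\sigma(x)$ be the shortest initial segment of $x$ as in the hypothesis. The map $x\mapsto\sigma(x)$ is Borel and $G$-equivariant.

Fix a symmetric subadditive function $|\cdot|:G\to\N$ with finite sublevel sets. Let $\sigma_1,\sigma_2,\dots$ represent the $G$-orbits of geodesics. For $\sigma\in G\sigma_i$, choose $t_\sigma$ of least length with $t_\sigma\sigma=\sigma_i$, and put $m(\sigma)=i+|t_\sigma|$. Then $m$ has finite sublevel sets, and $|m(g\sigma)-m(\sigma)|\le|g|$.

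For a ray $x$ with $\sigma(x)\in G\sigma_i$, put $\bar x=t_{\sigma(x)}x$. Let $p_N^x$ be the first finitely supported rational probability measure $p$ on $\Stab(\sigma_i)$, in a fixed enumeration, such that
\[
\|py-psy\|_1<1/N\quad\text{for all }y\in\Stab(\sigma_i)\bar x\text{ and }s\in\Stab(\sigma_i)\text{ with }|s|\le3N.
\]
This is Borel in $x$ and depends only on $Gx$. Writing $m=m(\sigma(x))$, put
\[
q^x=\frac1m\sum_{N=m}^{2m-1}p_N^x\bar x.
\]

Fix $g\in G$ and put $m'=m(\sigma(gx))$. We have $\overline{gx}=s\bar x$, where $s=t_{g\sigma(x)}\,g\,t_{\sigma(x)}^{-1}$ lies in $\Stab(\sigma_i)$ and has length at most $m'+|g|+m$. So $\|p_N^x\bar x-p_N^{gx}\overline{gx}\|_1<1/N$ for $N\ge\max(m,m',|g|)$. The uniform measures on $[m,2m)$ and $[m',2m')$ are at $\ell^1$-distance at most $4|g|/m$. Hence
\[
\|q^x-q^{gx}\|_1\le(4|g|+1)/m\qquad\text{if }m\ge|g|.
\]
The geodesics $\sigma(S^kx)$ are distinct, so $m(\sigma(S^kx))\to\infty$, and $\|q^{S^kx}-q^{gS^kx}\|_1\to0$.

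Put $q_n^x=\frac1n\sum_{k<n}q^{S^kx}$. Then $\|q_n^x-q_n^{gx}\|_1\to0$ and $\|q_n^x-q_n^{Sx}\|_1\le2/n$. Thus $\|q_n^x-q_n^y\|_1\to0$ whenever $x\mathrel{E_t}y$. For $\xi\in\partial T$, let $x$ be its ray from a base vertex, and push $q_n^x$ forward to $G\xi$. These measures witness Borel amenability of $E_G^{\partial T}$.
\end{proof}

\section{Bernoulli shifts}

For actions with a fixed vertex, Kechris \cite{Kec05} and Epstein and Tsankov \cite{ET10} approached Hjorth's theorem through the Koopman representation. We follow that approach, and compensate for the lack of a fixed vertex by averaging over spheres.

\begin{proof}[Proof of Theorem \ref{C}]
Let $Z$ be the free part of $2^\Gamma$, which is conull for the uniform product measure $\mu$. Suppose that $f:Z\to\partial T$ is a Borel reduction. It is countable-to-one, so by the Lusin--Novikov theorem there is a Borel map $i:Z\to\N$ with $(f,i)$ injective.

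Let $(v_k(z))_{k\in\N}$ be the ray from a base vertex to $f(z)$, and put
\[
P_k(z)=\{z'\in Z:i(z')=i(z),\ v_k(z')=v_k(z)\}.
\]
These sets form a refining sequence of countable partitions. The partitions separate points, so they generate the Borel $\sigma$-algebra, and $\mu(P_k(z))\to0$. For almost every $z$, let $u_k(z)\in L^2(\mu)$ be the indicator function of $P_k(z)$, scaled to have norm $1$.

Fix $\gamma\in\Gamma$. Partition $Z$ into countably many Borel sets $A$, on each of which $i(z)$ and $i(\gamma z)$ are constant and $f(\gamma z)=gf(z)$ for a single $g\in G$. For $z\in A$ there is $c=c(z)\in\Z$ with $gv_k(z)=v_{k+c}(\gamma z)$ for all large $k$. So for large $k$, the element $g$ maps the set of boundary points beyond $v_k(z)$ onto the set of those beyond $v_{k+c}(\gamma z)$. Therefore
\[
\gamma(P_k(z)\cap A)=P_{k+c}(\gamma z)\cap\gamma A.
\]
By martingale convergence, for almost every $z\in A$ the relative measures of $A$ in $P_k(z)$ and of $\gamma A$ in $P_{k+c}(\gamma z)$ tend to $1$. Hence
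\begin{equation}\label{vec}
\|\gamma u_k(z)-u_{k+c(z)}(\gamma z)\|_2\to0\qquad\text{for almost every }z.
\end{equation}

The functions $\chi_F(z)=\prod_{\eta\in F}(-1)^{z(\eta)}$, for finite $F\subseteq\Gamma$, form an orthonormal basis of $L^2(\mu)$ with $\gamma\chi_F=\chi_{\gamma F}$. A real unit vector $u$ gives a probability measure $\hat u(F)=\langle u,\chi_F\rangle^2$ on the finite subsets of $\Gamma$. The map $u\mapsto\hat u$ is equivariant, and $\|\hat u-\hat w\|_1\le2\|u-w\|_2$ by the Cauchy--Schwarz inequality. Put
\[
\nu_n=\int\frac1n\sum_{k<n}\widehat{u_k(z)}\,d\mu(z).
\]
Shifting the index by $c(z)$ changes the average by $O(|c(z)|/n)$. So \eqref{vec}, dominated convergence and the invariance of $\mu$ give $\|\gamma\nu_n-\nu_n\|_1\to0$ for each $\gamma$. Also $\widehat{u_k(z)}(\emptyset)=\mu(P_k(z))$, so $\nu_n(\emptyset)\to0$.

Spread the mass $\nu_n(F)$ of each non-empty $F$ evenly over the elements of $F$. This gives non-negative, asymptotically invariant functions in $\ell^1(\Gamma)$ whose norms tend to $1$. Thus $\Gamma$ is amenable, a contradiction.
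\end{proof}

\section{Amenable stabilizers}\label{limits}

Amenable subgroups of $GL_n(\Z)$ are virtually polycyclic, by the Tits alternative and Mal'cev's theorem. So for $G\le GL_n(\Z)$, Theorem \ref{A} covers every action with amenable edge stabilizers. For general $G$ such actions fall under Theorem \ref{B}, but we do not obtain Borel hyperfiniteness.

\begin{eg}
The following boundary actions have amenable stabilizers, and their hyperfiniteness is an instance of Weiss's question.
\begin{itemize}
\item A countable residually finite amenable group acts on the coset tree of any decreasing sequence of finite index normal subgroups. If the sequence has trivial intersection, then the boundary action is free.
\item Let $\alpha\in p\Z_p$ be transcendental. The maps $z\mapsto z+1$ and $z\mapsto\alpha z$ generate a copy of $\Z\wr\Z$, which acts on the Bruhat--Tits tree of $PGL_2(\Q_p)$. The vertex stabilizers are abelian of infinite rank, and the boundary action is free off a countable set. To our knowledge, Weiss's question is open for free actions of $\Z\wr\Z$.
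\end{itemize}
\end{eg}

\begin{qn}
Let a countable group $G$ act on a countable tree $T$ with amenable edge stabilizers. Is $E_G^{\partial T}$ Borel hyperfinite? What if the edge stabilizers are abelian?
\end{qn}

\end{document}
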